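\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\ep}{\epsilon}
\newcommand{\ux}{\underline{x}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}
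\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}

\title[A short derivation of the Hamiltonian structure for the NLS]
{A short derivation of the Hamiltonian structure for the nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mendelson, Nahmod, Pavlovi\'c, Rosenzweig and Staffilani derived the Hamiltonian structure of the cubic nonlinear Schr\"odinger equation (NLS) from that of $N$ bosons, by way of Lie--Poisson structures for the BBGKY and Gross--Pitaevskii hierarchies. We give a short, self-contained proof of their results, in every dimension and on the same spaces. An observable is determined by its values on factorized states, and these values embed the Lie algebra of observables in the Poisson algebra of the NLS. The infinite-particle theory then needs no approximation argument. We also show that their BBGKY theorem requires a consistency hypothesis, which is implicit in its original proof, and that a small change of the $N$-body bracket removes the need for it.
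\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

One of the basic examples of a Hamiltonian partial differential equation is the cubic nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{eq:nls}
i\partial_t\phi+\Delta\phi=2\kappa|\phi|^2\phi,\qquad \phi(t):\R^d\to\C,\quad\kappa\in\{\pm1\}.
\end{equation}
Its phase space is the Schwartz space $\Sc=\Sc(\R^d)$ with the form $\omega(f,g)=2\im\ip fg$, where $\ip fg=\int\bar fg$. The symplectic gradient of a real functional $F$ is defined, when it exists, by $dF[\phi](\psi)=\omega(\nabla_sF(\phi),\psi)$. Let $\A_\Sc$ consist of the smooth $F$ for which $\nabla_sF$ is a smooth map $\Sc\to\Sc$, and set
\[
\{F,G\}_{L^2}=\omega(\nabla_sF,\nabla_sG),\qquad \Hc_{NLS}(\phi)=\int_{\R^d}\big(|\nabla\phi|^2+\kappa|\phi|^4\big)\,dx.
\]
Then \eqref{eq:nls} reads $\partial_t\phi=\nabla_s\Hc_{NLS}(\phi)$.

The NLS also describes a large system of interacting bosons. In the approach of Spohn \cite{Spohn} and of Erd\H os, Schlein and Yau \cite{ESY}, one passes from the $N$-body wave function to its reduced density matrices, which solve the BBGKY hierarchy. As $N\to\infty$ one reaches the Gross--Pitaevskii (GP) hierarchy, whose factorized solutions are governed by \eqref{eq:nls}.

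Mendelson, Nahmod, Pavlovi\'c, Rosenzweig and Staffilani \cite{MNPRS} showed that the Hamiltonian structure travels along the same route. Building on the classical construction of Marsden, Morrison and Weinstein \cite{MMW}, they made both hierarchies into Lie--Poisson systems, obtained the GP bracket as the limit of the BBGKY brackets, and proved that it pulls back to $\{\cdot,\cdot\}_{L^2}$. The analogue for the Vlasov equation was later obtained in \cite{Vlasov}.

The proof in \cite{MNPRS} is long, mainly because the GP Hamiltonian contains a delta potential, so that observables are distribution-valued operators. Their compositions and adjoints are computed by hand. The Jacobi identity and the Hamiltonian vector fields are obtained by mollification and iterated limits, and the link with the NLS is a further computation. This suggests the following question.

\begin{ques}
Can the geometry of the GP hierarchy be read off from that of the NLS?
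\end{ques}

We show that it can. To a $k$-particle operator $A$ attach its \emph{symbol} $\sigma_A(\phi)=i\ip{\phi^{\otimes k}}{A\phi^{\otimes k}}$. By polarization, $\sigma_A$ determines $A$. The observables admitted in \cite{MNPRS} turn out to be exactly those whose symbols lie in $\A_\Sc$, and
\begin{equation}\label{eq:key}
\sigma_{[A,B]_{\G_\infty}}=\{\sigma_A,\sigma_B\}_{L^2}.
\end{equation}
This one identity gives the closure of the algebra, the Jacobi identity and the Poisson morphism. Dually, factorized states span a dense subspace of the GP phase space. So the Hamiltonian form of the GP hierarchy only has to be checked on these states, where it is the Hamiltonian form of the NLS.

The symbols are Wick symbols, and their calculus is well known. Polarization and the expansion of a commutator in contractions, with the Poisson bracket as leading term, can be found for bounded operators in Fr\"ohlich, Knowles and Pizzo \cite{FKP}, Fr\"ohlich, Knowles and Schwarz \cite{FKS}, and Ammari and Nier \cite[Section 2]{AN}. Ammari and Breteaux \cite{AB} use symbols on Schwartz space. The closest earlier use of the idea in the present setting is \cite{MNPRS2}. There the authors of \cite{MNPRS} take their Poisson structure as given, and test the commutativity of certain functionals by pulling them back to a space of one-particle fields. The two general facts about weak Poisson manifolds that we need are due to Neeb, Sahlmann and Thiemann \cite{NST}, and we include their proofs. What we add is the description of the admissible distribution-valued observables by their symbols, and the resulting construction. No result of \cite{MNPRS} is used. The only substantial theorem we quote is the Schwartz kernel theorem.

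\begin{remark}
One statement of \cite{MNPRS}, on the BBGKY hierarchy, is not true exactly as printed. We prove it under the hypothesis that its original proof uses, and we prove it with no hypothesis for a slightly different bracket. See Theorem \ref{thm:BBGKY} and Remark \ref{rem:cons}. The theorems on the GP hierarchy and the NLS are unaffected.
\end{remark}

\section{Statements of main results and outline of proofs}\label{sec:statements}

The main results are Theorems \ref{thm:BBGKY}, \ref{thm:GP} and \ref{thm:pomo}. They correspond to Theorems 2.3, 2.10 and 2.12 of \cite{MNPRS}, numbered as in the arXiv version. We first fix notation.

Write $[n]=\{1,\dots,n\}$, $\ux_k=(x_1,\dots,x_k)$ and $\Sc_k=\Sc(\R^{dk})$. Let $P_k$ be the average over permutations of $x_1,\dots,x_k$, and let $\Sc_{k,s}=P_k\Sc_k$ and $\Sc'_{k,s}=P_k\Sc_k'$. A \emph{$k$-particle operator} is a continuous linear map $A:\Sc_{k,s}\to\Sc_{k,s}'$. We always extend it to $\Sc_k$ by $A=AP_k$, and we identify it with its kernel $A(\ux_k;\ux_k')$, a tempered distribution symmetric in each group of variables. Integrals of distributions denote pairings. The adjoint $A^*$ has kernel $\overline{A(\ux_k';\ux_k)}$. For any Schwartz kernel $\gamma$ we set
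\[
\Tr(A\gamma)=\int A(\ux_k;\ux_k')\,\gamma(\ux_k';\ux_k)\,d\ux_k\,d\ux_k',\qquad\text{so that}\quad\Tr(A\kb fg)=\ip g{Af}.
\]
The partial trace $\Tr_{\ell+1,\dots,k}\gamma$ sets $x_a'=x_a$ for $a>\ell$ and integrates over these variables.

Let $\tilde\g_k$ be the real space of skew-adjoint $k$-particle operators, with the topology of bounded convergence. Let $\g_k^*$ be the real Fr\'echet space of self-adjoint $k$-particle operators with Schwartz kernel. The phase spaces are the products
\[
\G_N^*=\prod_{k=1}^N\g_k^*,\qquad\G_\infty^*=\prod_{k=1}^\infty\g_k^*.
\]
A finite sequence $A=(A^{(k)})$ with $A^{(k)}\in\tilde\g_k$ defines the real \emph{trace functional}
\[
\tau_A(\Gamma)=i\sum_k\Tr(A^{(k)}\gamma^{(k)}),\qquad\Gamma=(\gamma^{(k)}).
\]
Given a Lie algebra $\h$ of such sequences, let $\A(\h)$ be the algebra generated by the constants and the $\tau_A$, $A\in\h$. For $F\in\A(\h)$ the derivative $dF[\Gamma]$ is the trace functional of an element of $\h$, with which we identify it. The \emph{Lie--Poisson bracket} is
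\begin{equation}\label{eq:LP}
\{F,G\}(\Gamma)=\tau_{[dF[\Gamma],dG[\Gamma]]}(\Gamma),\qquad F,G\in\A(\h).
\end{equation}
Weak Poisson manifolds, their Hamiltonian vector fields $X_H$ and their morphisms are recalled in Definition \ref{def:WP}.

For $N\ge2$, the $N$-body Hamiltonian is
\[
H_N=-\Delta_{\ux_N}+\frac{2\kappa}{N-1}\sum_{1\le a<b\le N}V_N(X_a-X_b),\qquad V_N=N^{d\beta}V(N^\beta\,\cdot).
\]
Here $\beta\in(0,1)$, the function $V\in C_c^\infty(\R^d)$ is even and nonnegative with integral $1$, and $V_N(X_a-X_b)$ is multiplication by $V_N(x_a-x_b)$.\footnote{The scaling is the one for which $V_N\to\delta$. It is used only for the convergence of the Hamiltonians.} The BBGKY hierarchy is, for $1\le k\le N$,
\begin{equation}\label{eq:BBGKY}
\begin{split}
i\partial_t\gamma^{(k)}={}&[-\Delta_{\ux_k},\gamma^{(k)}]+\frac{2\kappa}{N-1}\sum_{1\le a<b\le k}[V_N(X_a-X_b),\gamma^{(k)}]\\
&+\frac{2\kappa(N-k)}{N-1}\sum_{a=1}^k\Tr_{k+1}[V_N(X_a-X_{k+1}),\gamma^{(k+1)}],
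\end{split}
\end{equation}
the last term being absent for $k=N$. The GP hierarchy is, for $k\ge1$,
\begin{equation}\label{eq:GP}
i\partial_t\gamma^{(k)}=[-\Delta_{\ux_k},\gamma^{(k)}]+2\kappa\sum_{a=1}^k\Big(\gamma^{(k+1)}(\ux_k,x_a;\ux_k',x_a)-\gamma^{(k+1)}(\ux_k,x_a';\ux_k',x_a')\Big).
\end{equation}

\subsection{The Lie algebra $\G_N$ and the Lie--Poisson manifold $\G_N^*$}

Let $\g_k\subset\tilde\g_k$ consist of the operators that map $\Sc_{k,s}$ continuously to itself. It has the subspace topology and the bracket $k(AB-BA)$. Let $\G_N=\bigoplus_{k=1}^N\g_k$.

For $A\in\g_k$ and a $k$-element set $S\subset[n]$, let $A_S$ be the operator on $\Sc_n$ that applies $A$ in the variables indexed by $S$. Their order does not matter, because $A=P_kAP_k$. Define $\ep_{k,n}:\g_k\to\g_n$ by
\begin{equation}\label{eq:eps}
\ep_{k,n}(A)=\binom nk^{-1}\sum_{|S|=k}A_SP_n=P_nA_{[k]}P_n.
\end{equation}
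The bracket of \cite{MNPRS} is the bilinear extension of
\begin{equation}\label{eq:Nbr}
[A,B]_{\G_N}=\ep_{k,N}^{-1}\big(N[\ep_{\ell,N}(A),\ep_{j,N}(B)]\big),\qquad A\in\g_\ell,\ B\in\g_j,\ k=\min\{\ell+j-1,N\}.
\end{equation}
In \eqref{eq:twobr} below we write it as a sum of contractions of $A$ and $B$, all moved to degree $k$. Leaving each contraction in its own degree gives a second bracket $[\cdot,\cdot]'_{\G_N}$.

\begin{prop}\label{prop:N}
The bracket \eqref{eq:Nbr} is well defined. Both $[\cdot,\cdot]_{\G_N}$ and $[\cdot,\cdot]'_{\G_N}$ are separately continuous Lie brackets on $\G_N$. For each of them, $\A(\G_N)$ and \eqref{eq:LP} make $\G_N^*$ a weak Poisson manifold.
\end{prop}

The BBGKY Hamiltonian is $\Hc_{BBGKY,N}=\tau_{-i\W_N}$, where $\W_N=(-\Delta,\kappa V_N(X_1-X_2),0,\dots)$. Call $\Gamma\in\G_N^*$ \emph{consistent} if $\gamma^{(k)}=\Tr_{k+1}\gamma^{(k+1)}$ for all $k<N$. The reduced density matrices of any $N$-body state are consistent.

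\begin{thm}\label{thm:BBGKY}
Let $I$ be a compact interval and $\Gamma\in C^\infty(I;\G_N^*)$. In each of the following cases, $\Gamma$ solves \eqref{eq:BBGKY} if and only if $\frac d{dt}\Gamma=X_{\Hc_{BBGKY,N}}(\Gamma)$:
\begin{enumerate}[(i)]
\item the bracket is $[\cdot,\cdot]_{\G_N}$, and $\Gamma(t)$ is consistent for all $t$;
\item the bracket is $[\cdot,\cdot]'_{\G_N}$, and $\Gamma$ is arbitrary.
\end{enumerate}
\end{thm}

\begin{remark}\label{rem:cons}
Theorem 2.3 of \cite{MNPRS} is case (i) with the consistency hypothesis omitted. Its proof uses the hypothesis, in Section 7.1, when it replaces $\Tr_{\ell+1}\gamma^{(\ell+1)}$ by $\gamma^{(\ell)}$. Remark \ref{rem:counter} shows that the statement without it is false for $N\ge3$.
\end{remark}

\subsection{The Lie algebra $\G_\infty$ and the Lie--Poisson manifold $\G_\infty^*$}

For $A\in\g_\ell$, $B\in\g_j$ and $k=\ell+j-1$, put
\begin{equation}\label{eq:infbr}
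[A,B]_{\G_\infty}=\ell j\,(A\circ B-B\circ A),\qquad A\circ B=P_kA_{[\ell]}B_{\{\ell,\dots,k\}}P_k.
\end{equation}

\begin{prop}\label{prop:lim}
For $A,B\in\bigoplus_{k\ge1}\g_k$, both $[A,B]_{\G_N}$ and $[A,B]'_{\G_N}$ converge to $[A,B]_{\G_\infty}$ in $\bigoplus_{k\ge1}\g_k$ as $N\to\infty$.
\end{prop}

To accommodate the delta potential, $\g_k$ is enlarged as follows.

\begin{mydef}[{\cite[Definition 2.5]{MNPRS}}]\label{def:gmp}
An operator $B\in\tilde\g_j$ has the \emph{good mapping property} if
\[
(f,g)\longmapsto\int_{\R^{d(j-1)}}(Bf)(x,y)\,g(x',y)\,dy
\]
is a continuous bilinear map from $\Sc_j\times\Sc_j$ to $\Sc(\R^d_x\times\R^d_{x'})$. Since $Bf$ is symmetric, the choice of the free coordinate is irrelevant. These operators form a subspace $\g_{j,gmp}\subset\tilde\g_j$, and $\G_\infty$ is the locally convex direct sum $\bigoplus_{j\ge1}\g_{j,gmp}$.
\end{mydef}

For $B\in\g_{j,gmp}$ and $k=\ell+j-1$, the partial trace $T_B\gamma=\Tr_{\ell+1,\dots,k}(B_{\{\ell,\dots,k\}}\gamma)$, that is,
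\begin{equation}\label{eq:T}
(T_B\gamma)(\ux_\ell;\ux_\ell')=\int B(x_\ell,y;z)\,\gamma(\ux_{\ell-1},z;\ux_\ell',y)\,dy\,dz,
\end{equation}
is a Schwartz kernel depending continuously on the Schwartz kernel $\gamma$ (see Section \ref{ssec:gmp}). So for $A\in\g_{\ell,gmp}$ we can define a $k$-particle operator $A\circ B$ by
\begin{equation}\label{eq:circ}
\Tr\big((A\circ B)\gamma\big)=\Tr\big(A\,T_B(P_k\gamma P_k)\big).
\end{equation}
This extends the product in \eqref{eq:infbr}, and we define $[\cdot,\cdot]_{\G_\infty}$ on $\G_\infty$ by the first formula there. It is the bracket of \cite{MNPRS}: each of the $\ell j$ contractions $A\circ_\alpha^\beta B$ of that paper equals $A\circ B$ after symmetrization.

\begin{prop}\label{prop:inf}
The bracket $[\cdot,\cdot]_{\G_\infty}$ is a separately continuous Lie bracket on $\G_\infty$. With $\A(\G_\infty)$ and \eqref{eq:LP}, the space $\G_\infty^*$ is a weak Poisson manifold.
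\end{prop}

The GP Hamiltonian is $\Hc_{GP}=\tau_{-i\W_{GP}}$, where $\W_{GP}=(-\Delta,\kappa\delta(X_1-X_2),0,\dots)$. The two Hamiltonians have the same kinetic part, and the potential part of $\Hc_{BBGKY,N}$ is
\[
\kappa\iint V(y)\,\gamma^{(2)}(x,x-N^{-\beta}y;x,x-N^{-\beta}y)\,dx\,dy.
\]
By the mean value theorem, $\Hc_{BBGKY,N}\to\Hc_{GP}$ uniformly on bounded subsets of $\G_\infty^*$.

\begin{thm}\label{thm:GP}
We have $\Hc_{GP}\in\A(\G_\infty)$. If $I$ is a compact interval, then $\Gamma\in C^\infty(I;\G_\infty^*)$ solves \eqref{eq:GP} if and only if $\frac d{dt}\Gamma=X_{\Hc_{GP}}(\Gamma)$.
\end{thm}

The starting point of the derivation is the $N$-body wave function. Give $\Sc_{N,s}$ the bracket $N\{\cdot,\cdot\}_{L^2}$, defined as on $\Sc$, and give $\g_N^*$ the Lie--Poisson bracket of $\g_N$.

\begin{prop}\label{prop:maps}
For either bracket on $\G_N$, the maps
\[
\Sc_{N,s}\to\g_N^*,\quad\Phi\mapsto\kb\Phi\Phi,\qquad\text{and}\qquad\g_N^*\to\G_N^*,\quad\Psi\mapsto(\Tr_{k+1,\dots,N}\Psi)_{k=1}^N
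\]
are Poisson morphisms. Their composition pulls $\Hc_{BBGKY,N}$ back to $N^{-1}\ip\Phi{H_N\Phi}$.
\end{prop}

\subsection{The connection with the NLS}

The last step is the factorization map
\[
\iota:\Sc\to\G_\infty^*,\qquad\iota(\phi)=\big(\kb{\phi^{\otimes k}}{\phi^{\otimes k}}\big)_{k\ge1}.
\]

\begin{thm}\label{thm:pomo}
The map $\iota$ is a Poisson morphism from $(\Sc,\A_\Sc,\{\cdot,\cdot\}_{L^2})$ to $\G_\infty^*$, and $\Hc_{GP}\circ\iota=\Hc_{NLS}$.
\end{thm}

\subsection{Organization of the paper}

Section \ref{sec:pre} reduces every statement about Lie--Poisson manifolds to finding the transpose $L_B$ of $A\mapsto[A,B]$, and introduces symbols. Section \ref{sec:N} obtains the $N$-body results from one commutator formula. Section \ref{sec:inf} proves \eqref{eq:key}, Proposition \ref{prop:inf} and Theorem \ref{thm:pomo}. Section \ref{sec:flows} proves Theorems \ref{thm:BBGKY} and \ref{thm:GP}. The proofs of Theorems \ref{thm:GP} and \ref{thm:pomo} do not depend on Section \ref{sec:N}.

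\section{Preliminaries}\label{sec:pre}

\subsection{Kernels and duality}

We use the kernel theorem, together with the Banach--Steinhaus theorem, in the following forms \cite[Chapters 34, 43 and 51]{Treves}.
\begin{enumerate}[(K1)]
\item Pure tensors span a dense subspace of $\Sc(\R^{n_1+\dots+n_p})$. A separately continuous multilinear map from $\Sc(\R^{n_1})\times\dots\times\Sc(\R^{n_p})$ to a Fr\'echet space is continuous, and extends uniquely to a continuous linear map on $\Sc(\R^{n_1+\dots+n_p})$. In particular, if $D$ is a continuous linear map between Schwartz spaces, so is $D\otimes\Id$, which applies $D$ with some further variables frozen.
\item Taking kernels identifies the continuous linear maps $\Sc(\R^n)\to\Sc'(\R^n)$ with $\Sc'(\R^{2n})$, and the continuous linear maps $\Sc'(\R^n)\to\Sc(\R^n)$ with $\Sc(\R^{2n})$. These are topological isomorphisms for the topologies of bounded convergence.
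\end{enumerate}
Symmetrizing a kernel and splitting it into self-adjoint and skew-adjoint parts are continuous operations. So by (K2), $A\mapsto\tau_A$ identifies $\tilde\g_k$ with the strong dual of $\g_k^*$. A continuous linear functional on a product depends on finitely many coordinates, and the bounded sets of a product are the subsets of products of bounded sets. Hence the dual of $\G_\infty^*$ is $\bigoplus_k\tilde\g_k$, and the topologies of $\G_N$ and $\G_\infty$ are those of uniform convergence on bounded subsets of $\G_N^*$ and $\G_\infty^*$.

Finally, $\g_k$ separates the points of $\g_k^*$. Indeed, $-i\gamma\in\g_k$ for $\gamma\in\g_k^*$, and $\tau_{-i\gamma}(\gamma)=\|\gamma\|_{L^2}^2$. Since $\g_k\subset\g_{k,gmp}$, the same holds for $\g_{k,gmp}$.

\subsection{Weak Poisson structures}

A map between locally convex spaces is smooth if its iterated directional derivatives exist and are jointly continuous. The restriction of a continuous multilinear map to the diagonal is smooth.

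\begin{mydef}[\cite{NST}]\label{def:WP}
A \emph{weak Poisson structure} on a locally convex space $M$ is a unital subalgebra $\A\subset C^\infty(M;\R)$ with a bracket $\A\times\A\to\A$ such that:
\begin{enumerate}[(P1)]
\item the bracket is a Lie bracket and satisfies the Leibniz rule;
\item at each point, the derivatives of the elements of $\A$ separate tangent vectors;
\item each $H\in\A$ has a smooth vector field $X_H$ with $dF(X_H)=\{F,H\}$ for all $F\in\A$.
\end{enumerate}
By (P2), $X_H$ is unique. A smooth map $\mu:M_1\to M_2$ is a \emph{Poisson morphism} if $F\circ\mu\in\A_1$ and $\{F\circ\mu,G\circ\mu\}_1=\{F,G\}_2\circ\mu$ for all $F,G\in\A_2$.
\end{mydef}

The next two lemmas are standard; see \cite[Section 2]{NST}.

\begin{lemma}\label{lem:symp}
$(\Sc,\A_\Sc,\{\cdot,\cdot\}_{L^2})$ is a weak Poisson manifold, with $X_H=\nabla_sH$. The same holds for $\Sc_{N,s}$ in place of $\Sc$.
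\end{lemma}

\begin{proof}
Let $F,G,H\in\A_\Sc$, $X=\nabla_sF$ and $Y=\nabla_sG$. Then $\nabla_s(FG)=FY+GX$ and $\{F,G\}=dF(Y)$, which gives the Leibniz rule and (P3). The linear functionals $\omega(u,\cdot)$ give (P2). Symmetry of second derivatives says $\omega(dX(u),v)=\omega(dX(v),u)$, and likewise for $Y$. Therefore
\[
d\{F,G\}(v)=\omega(dX(v),Y)+\omega(X,dY(v))=\omega(dX(Y)-dY(X),v),
\]
so $\{F,G\}\in\A_\Sc$. The second derivatives of $H$ cancel in
\[
\{\{H,F\},G\}-\{\{H,G\},F\}=dH\big(dX(Y)-dY(X)\big)=\{H,\{F,G\}\},
\]
which is the Jacobi identity.
\end{proof}

\begin{lemma}\label{lem:LP}
Let $(\h,E)$ be $(\g_N,\g_N^*)$, $(\G_N,\G_N^*)$ or $(\G_\infty,\G_\infty^*)$, and let $[\cdot,\cdot]$ be a Lie bracket on $\h$. Suppose that for each $B\in\h$ there is a continuous linear map $L_B:E\to E$ with
\begin{equation}\label{eq:coad}
\tau_{[A,B]}=\tau_A\circ L_B\qquad\text{for all }A\in\h.
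\end{equation}
Then the following hold.
\begin{enumerate}[(a)]
\item The bracket is separately continuous.
\item $\A(\h)$ and \eqref{eq:LP} make $E$ a weak Poisson manifold, and $X_{\tau_B}=L_B$.
\item A smooth map $\mu$ from a weak Poisson manifold $(M,\A)$ to $E$ is a Poisson morphism if $\tau_A\circ\mu\in\A$ and $\{\tau_A\circ\mu,\tau_B\circ\mu\}=\tau_{[A,B]}\circ\mu$ for all $A,B\in\h$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The map $L_B$ preserves bounded sets, so $A\mapsto[A,B]$ is continuous by \eqref{eq:coad}. Antisymmetry takes care of the other argument.

(b) Write $F$ and $G$ as polynomials in $\tau_{A_1},\dots,\tau_{A_n}$, with partial derivatives $F_a,G_b\in\A(\h)$. Then $\{F,G\}=\sum_{a,b}F_aG_b\,\tau_{[A_a,A_b]}\in\A(\h)$. This bracket is antisymmetric and satisfies the Leibniz rule, so the cyclic sum in the Jacobi identity is a derivation in each argument. That sum vanishes on the generators $\tau_A$, hence identically. Property (P2) holds because $\h$ separates points. For (P3), take $X_G(\Gamma)=\sum_bG_b(\Gamma)L_{A_b}\Gamma$.

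(c) The hypothesis is the required identity on generators, and both sides of that identity obey the Leibniz rule.
\end{proof}

\subsection{Bosonic operators and their symbols}

The \emph{symbol} of a finite sequence $A=(A^{(k)})$ of $k$-particle operators is
\[
\sigma_A(\phi)=i\sum_k\ip{\phi^{\otimes k}}{A^{(k)}\phi^{\otimes k}},\qquad\phi\in\Sc.
\]
Thus $\sigma_A=\tau_A\circ\iota$ when $A$ is skew-adjoint.

\begin{lemma}[Polarization]\label{lem:pol}
\leavevmode
\begin{enumerate}[(a)]
\item Let $M$ be a multilinear map from $\Sc^p\times\Sc^q$ to a complex vector space, symmetric in each of the two groups of arguments. If $M(\phi,\dots,\phi;\bar\phi,\dots,\bar\phi)=0$ for all $\phi$, then $M=0$.
\item $A$ is determined by $\sigma_A$, and $A$ is skew-adjoint if $\sigma_A$ is real.
\item The real linear span of $\iota(\Sc)$ is dense in $\G_\infty^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
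(a) Put $\phi=\sum_{a=1}^{p+q}z_a\phi_a$. This gives a polynomial in $z$ and $\bar z$ that vanishes on $\C^{p+q}$, so its coefficients vanish. The coefficient of $z_1\cdots z_p\bar z_{p+1}\cdots\bar z_{p+q}$ is $p!\,q!\,M(\phi_1,\dots,\phi_p;\bar\phi_{p+1},\dots,\bar\phi_{p+q})$.

(b) Suppose $\sigma_A=0$. Replacing $\phi$ by $t\phi$ shows that each $A^{(k)}$ has zero symbol. By (a) its kernel vanishes on pure tensors, so it is zero. The second claim follows from the first, since $\sigma_{A+A^*}=2i\im\sigma_A$.

(c) A continuous linear functional that vanishes on $\iota(\Sc)$ is of the form $\tau_A$ with $\sigma_A=0$, so it is zero. Apply the Hahn--Banach theorem.
\end{proof}

\section{Geometric structure for the $N$-body problem}\label{sec:N}

\subsection{The Lie algebra $\G_N$}

By \eqref{eq:eps}, the symbol of $\ep_{k,n}(A)$ is $\|\phi\|_{L^2}^{2(n-k)}\sigma_A(\phi)$. So Lemma \ref{lem:pol}(b) shows that $\ep_{k,n}$ is injective and that $\ep_{k,n}\ep_{m,k}=\ep_{m,n}$.

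Fix $A\in\g_\ell$ and $B\in\g_j$. Below, $R$ ranges over the subsets of $[\ell]$ with $1\le|R|\le j$, and
\[
m=m(R)=\ell+j-|R|,\qquad\hat R=R\cup\{\ell+1,\dots,m\},\qquad C_R=P_m[A_{[\ell]},B_{\hat R}]P_m\in\g_m.
\]
Terms whose binomial coefficient vanishes are omitted from all sums. The next lemma is Wick's theorem on the $n$-particle space.

\begin{lemma}\label{lem:comm}
For $n\ge\max\{\ell,j\}$,
\[
[\ep_{\ell,n}(A),\ep_{j,n}(B)]=\binom nj^{-1}\sum_R\binom{n-\ell}{m-\ell}\ep_{m,n}(C_R).
\]
\end{lemma}

\begin{proof}
The sum of the $B_S$ over all $j$-element sets $S\subset[n]$ commutes with $P_n$. By \eqref{eq:eps}, the left side is therefore $\binom nj^{-1}\sum_SP_n[A_{[\ell]},B_S]P_n$. Sets disjoint from $[\ell]$ contribute nothing. There are $\binom{n-\ell}{m-\ell}$ sets with $S\cap[\ell]=R$. Each is carried to $\hat R$ by a permutation fixing $[\ell]$ pointwise, so each contributes $P_n[A_{[\ell]},B_{\hat R}]P_n=\ep_{m,n}(C_R)$.
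\end{proof}

Take $n=N$. Every $m$ that occurs is at most $k=\min\{\ell+j-1,N\}$, so \eqref{eq:Nbr} is well defined and is given by the first formula below. The second formula defines the other bracket:
\begin{equation}\label{eq:twobr}
[A,B]_{\G_N}=\sum_Rw_R\,\ep_{m,k}(C_R),\qquad[A,B]'_{\G_N}=\sum_Rw_R\,C_R,\qquad w_R=N\binom{N-\ell}{m-\ell}\binom Nj^{-1}.
\end{equation}

\begin{lemma}\label{lem:jac}
Both are Lie brackets. For both, $\ep(A)=\sum_k\ep_{k,N}(A^{(k)})$ is a Lie algebra homomorphism $\G_N\to\g_N$.
\end{lemma}

\begin{proof}
For $[\cdot,\cdot]_{\G_N}$, antisymmetry and the homomorphism property are immediate from \eqref{eq:Nbr}. For elements of degrees $\ell,j,p$, the three terms of the Jacobi identity all have degree $\min\{\ell+j+p-2,N\}$. The map $\ep$ is injective in that degree and sends their sum to zero.

For $[\cdot,\cdot]'_{\G_N}$ and $n\le N$, define a linear map $\rho_n:\G_N\to\g_n$ by $\rho_n(A)=N\binom n\ell\binom N\ell^{-1}\ep_{\ell,n}(A)$ for $A\in\g_\ell$. This is zero if $\ell>n$. Use Lemma \ref{lem:comm} and the identity $\binom n\ell\binom{n-\ell}{m-\ell}=\binom nm\binom m\ell$, for $n$ and for $N$, to get
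\[
[\rho_n(A),\rho_n(B)]=\frac{N^2}{\binom N\ell\binom Nj}\sum_R\binom nm\binom m\ell\ep_{m,n}(C_R)=\rho_n\big([A,B]'_{\G_N}\big).
\]
(If $n<\max\{\ell,j\}$, all three expressions vanish.) The map $(\rho_1,\dots,\rho_N)$ is injective: if $A^{(n)}$ is the first nonzero component of $A\in\G_N$, then $\rho_n(A)$ is a nonzero multiple of $A^{(n)}$. So antisymmetry and the Jacobi identity are inherited from the commutator. Finally, $\ep=\rho_N/N$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lim}]
We may assume $A\in\g_\ell$ and $B\in\g_j$. For large $N$ we have $k=\ell+j-1$, and only the scalars $w_R$ in \eqref{eq:twobr} depend on $N$. Now $w_R\to j$ if $|R|=1$, and $w_R=O(N^{1-|R|})\to0$ otherwise. For each of the $\ell$ singletons $R$ we have $m=k$, and relabeling the variables gives $C_R=A\circ B-B\circ A$.
\end{proof}

\subsection{The Lie--Poisson manifold $\G_N^*$}

\begin{proof}[Proof of Proposition \ref{prop:N}]
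By Lemmas \ref{lem:jac} and \ref{lem:LP}, it remains to find $L_B$ for $B\in\g_j$. Let $m\le q$ and $\gamma\in\g_q^*$. Since $B_{\hat R}$ is skew-adjoint, $[B_{\hat R},\gamma]=B_{\hat R}\gamma+(B_{\hat R}\gamma)^*$. By (K1), this is a self-adjoint Schwartz kernel depending continuously on $\gamma$. Cyclicity of the trace, which holds on pure tensors and extends by density, gives
\[
\Tr\big(\ep_{m,q}(C_R)\gamma\big)=\Tr\big([A_{[\ell]},B_{\hat R}]\gamma\big)=\Tr\big(A\,\Tr_{\ell+1,\dots,q}[B_{\hat R},\gamma]\big).
\]
So \eqref{eq:coad} holds with
\begin{equation}\label{eq:LN}
(L_B\Gamma)^{(\ell)}=\sum_Rw_R\Tr_{\ell+1,\dots,q}[B_{\hat R},\gamma^{(q)}],\qquad q=\begin{cases}\min\{\ell+j-1,N\}&\text{for }[\cdot,\cdot]_{\G_N},\\ m(R)&\text{for }[\cdot,\cdot]'_{\G_N}.\end{cases}
\end{equation}
The right side lies in $\g_\ell^*$. Indeed, $\gamma^{(q)}$ is symmetric in each group of variables, and permutations of $[\ell]$ only permute the sets $R$ of a given size.
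\end{proof}

\subsection{Density matrix maps as Poisson morphisms}

\begin{proof}[Proof of Proposition \ref{prop:maps}]
Lemma \ref{lem:LP} applies to $\g_N^*$ with $L_B\Psi=N[B,\Psi]$. Both maps are smooth, and we check the hypothesis of part (c) of that lemma. The first map pulls $\tau_A$ back to $i\ip\Phi{A\Phi}$, whose symplectic gradient is $A\Phi$, and
\[
N\omega(A\Phi,B\Phi)=i\ip\Phi{N[A,B]\Phi}.
\]
By \eqref{eq:eps}, the second map pulls $\tau_A$ back to $\tau_{\ep(A)}$, and $\ep$ is a homomorphism. The last claim follows from $\ep(-i\W_N)=-iH_N/N$.
\end{proof}

\section{Geometric structure for infinite hierarchies}\label{sec:inf}

\subsection{The good mapping property}\label{ssec:gmp}

For $B\in\tilde\g_j$, define a continuous linear map $D_B:\Sc(\R^{dj}\times\R^{d(j-1)})\to\Sc'(\R^d)$ and a map $v_B:\Sc\to\Sc'$ by
\[
(D_Bu)(x)=\int B(x,y;z)\,u(z;y)\,dy\,dz,\qquad v_B(\phi)=D_B\big(\phi^{\otimes j}\otimes\bar\phi^{\otimes(j-1)}\big).
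\]
By the definition of $v_B$ and skew-adjointness, for $\phi,\psi\in\Sc$,
\begin{equation}\label{eq:v}
\ip{\phi^{\otimes(j-1)}\otimes\psi}{B\phi^{\otimes j}}=\ip\psi{v_B(\phi)},\qquad\ip{\phi^{\otimes j}}{B(\phi^{\otimes(j-1)}\otimes\psi)}=-\ip{v_B(\phi)}\psi.
\end{equation}
The product rule then gives
\begin{equation}\label{eq:dsigma}
d\sigma_B[\phi](\psi)=2\im\ip{j\,v_B(\phi)}\psi.
\end{equation}

\begin{lemma}\label{lem:gmp}
For $B\in\tilde\g_j$, the following are equivalent:
\begin{enumerate}[(a)]
\item $B$ has the good mapping property;
\item $v_B(\phi)\in\Sc$ for every $\phi\in\Sc$;
\item $D_B$ is a continuous map into $\Sc$;
\item $\sigma_B\in\A_\Sc$.
\end{enumerate}
When they hold, $\nabla_s\sigma_B=j\,v_B$.
\end{lemma}

\begin{proof}
(a)$\Rightarrow$(b). Taking $f=\phi^{\otimes j}$ and $g=\bar\phi^{\otimes j}$ shows that $v_B(\phi)(x)\bar\phi(x')$ is a Schwartz function. If $\phi\neq0$, integrate against $\phi(x')$. If $\phi=0$ there is nothing to prove.

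(b)$\Rightarrow$(c). Let $M(\phi_1,\dots,\phi_{2j-1})=D_B(\phi_1\otimes\dots\otimes\phi_{2j-1})$. Lemma \ref{lem:pol}(a), applied with values in the quotient space $\Sc'/\Sc$, shows that $M$ takes values in $\Sc$. It is separately continuous into $\Sc'$, hence into $\Sc$ by the closed graph theorem. By (K1) it extends to a continuous linear map into $\Sc$, and this map equals $D_B$ by density.

(c)$\Rightarrow$(a). The map in Definition \ref{def:gmp} is $(f,g)\mapsto(D_B\otimes\Id)(f\otimes g)$.

(c)$\Rightarrow$(d). The map $v_B:\Sc\to\Sc$ is a continuous polynomial, so it is smooth. By \eqref{eq:dsigma}, $\nabla_s\sigma_B=jv_B$.

(d)$\Rightarrow$(b). Applying \eqref{eq:dsigma} to $\psi$ and $i\psi$ gives $jv_B(\phi)=\nabla_s\sigma_B(\phi)\in\Sc$.
\end{proof}

The first implication used only symmetric $f$ and $g$. So the class $\g_{j,gmp}$ does not depend on how $B$ is extended from $\Sc_{j,s}$ to $\Sc_j$.

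The map $T_B$ in \eqref{eq:T} is $D_B\otimes\Id$. For $B\in\g_{j,gmp}$ it is therefore continuous between Schwartz spaces, as was claimed in Section \ref{sec:statements}. On a factorized state, with $k=\ell+j-1$,
\begin{equation}\label{eq:Tfac}
T_B\kb{\phi^{\otimes k}}{\phi^{\otimes k}}=\kb{\phi^{\otimes(\ell-1)}\otimes v_B(\phi)}{\phi^{\otimes\ell}}.
\end{equation}

\subsection{The Lie algebra $\G_\infty$}

\begin{lemma}\label{lem:key}
If $A,B\in\G_\infty$, then $[A,B]_{\G_\infty}\in\G_\infty$ and $\sigma_{[A,B]_{\G_\infty}}=\{\sigma_A,\sigma_B\}_{L^2}$. Consequently $[\cdot,\cdot]_{\G_\infty}$ is a Lie bracket.
\end{lemma}

\begin{proof}
We may assume $A\in\g_{\ell,gmp}$ and $B\in\g_{j,gmp}$. By \eqref{eq:circ}, \eqref{eq:Tfac} and \eqref{eq:v},
\[
\sigma_{A\circ B}(\phi)=i\ip{\phi^{\otimes\ell}}{A(\phi^{\otimes(\ell-1)}\otimes v_B(\phi))}=-i\ip{v_A(\phi)}{v_B(\phi)}.
\]
Hence
\[
\sigma_{[A,B]_{\G_\infty}}=2\ell j\im\ip{v_A}{v_B}=\omega(\nabla_s\sigma_A,\nabla_s\sigma_B)=\{\sigma_A,\sigma_B\}_{L^2}.
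\]
This symbol is real, so $[A,B]_{\G_\infty}$ is skew-adjoint by Lemma \ref{lem:pol}(b). It lies in $\A_\Sc$ by Lemma \ref{lem:symp}, so $[A,B]_{\G_\infty}$ has the good mapping property by Lemma \ref{lem:gmp}. Since $\sigma$ is injective, the Jacobi identity is inherited from $\A_\Sc$.
\end{proof}

\subsection{The Lie--Poisson manifold $\G_\infty^*$ and the morphism $\iota$}

Each component of $\iota$ is a continuous polynomial, so $\iota$ is smooth, and
\begin{equation}\label{eq:diota}
d\iota[\phi](\psi)^{(\ell)}=\ell\,(Z+Z^*),\qquad Z=P_\ell\kb{\phi^{\otimes(\ell-1)}\otimes\psi}{\phi^{\otimes\ell}}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:inf}]
By Lemmas \ref{lem:key} and \ref{lem:LP}, it remains to find $L_B$. For $B\in\g_{j,gmp}$, define a continuous linear map $L_B:\G_\infty^*\to\G_\infty^*$ by
\[
(L_B\Gamma)^{(\ell)}=\ell j\,(Y+Y^*),\qquad Y=P_\ell\,T_B\gamma^{(\ell+j-1)},
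\]
and extend linearly in $B$. Comparing \eqref{eq:Tfac} with \eqref{eq:diota} gives
\begin{equation}\label{eq:inter}
L_B\,\iota(\phi)=d\iota[\phi]\big(\nabla_s\sigma_B(\phi)\big).
\end{equation}
For $A\in\G_\infty$, the chain rule and Lemma \ref{lem:key} now give
\[
\tau_A\big(L_B\iota(\phi)\big)=d\sigma_A[\phi]\big(\nabla_s\sigma_B(\phi)\big)=\{\sigma_A,\sigma_B\}_{L^2}(\phi)=\tau_{[A,B]_{\G_\infty}}(\iota(\phi)).
\]
So the two continuous linear functionals in \eqref{eq:coad} agree on $\iota(\Sc)$. They are equal by Lemma \ref{lem:pol}(c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pomo}]
Since $\tau_A\circ\iota=\sigma_A$, Lemmas \ref{lem:gmp} and \ref{lem:key} are exactly the hypotheses of Lemma \ref{lem:LP}(c). Also,
\[
\Hc_{GP}(\iota(\phi))=\ip\phi{-\Delta\phi}+\kappa\ip{\phi^{\otimes2}}{\delta(X_1-X_2)\phi^{\otimes2}}=\Hc_{NLS}(\phi).\qedhere
\]
\end{proof}

\section{Hamiltonian flows}\label{sec:flows}

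\subsection{The BBGKY Hamiltonian flow}

\begin{proof}[Proof of Theorem \ref{thm:BBGKY}]
The Hamiltonian vector field is $L_{-i\W_N}$, which we read off from \eqref{eq:LN}. For $j=1$ we have $R=\{a\}$, $m=\ell$ and $w_R=1$. For $j=2$ there are two kinds of terms:
\[
R=\{a,b\}:\quad m=\ell,\ \ w_R=\frac2{N-1};\qquad\qquad R=\{a\}:\quad m=\ell+1,\ \ w_R=\frac{2(N-\ell)}{N-1}.
\]
When $q=m$, these give the three terms on the right side of the $\ell$-th equation in \eqref{eq:BBGKY}, multiplied by $-i$. This proves (ii).

The operator $B_{\hat R}$ acts only on the first $m$ variables. So for consistent $\Gamma$, the two choices of $q$ in \eqref{eq:LN} give the same result. This proves (i).
\end{proof}

\begin{remark}\label{rem:counter}
For the bracket $[\cdot,\cdot]_{\G_N}$ and general $\Gamma$, the same computation shows that Hamilton's equation is \eqref{eq:BBGKY} with $\gamma^{(k)}$ replaced by $\Tr_{k+1}\gamma^{(k+1)}$ in the sum over $a<b$, for $k<N$. Let $N\ge3$, let $\phi$ be a Gaussian, and put $u=e^{it\Delta}\phi$. Take $\gamma^{(k)}=0$ for $k\ge3$ and $\gamma^{(2)}=\kb{u^{\otimes2}}{u^{\otimes2}}$, and solve the first equation for $\gamma^{(1)}$ by Duhamel's formula. This smooth curve solves Hamilton's equation. It violates \eqref{eq:BBGKY} for $k=2$, because the kernel
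\[
\big(V_N(x_1-x_2)-V_N(x_1'-x_2')\big)\,\gamma^{(2)}(\ux_2;\ux_2')
\]
is not identically zero at $t=0$.
\end{remark}

\subsection{The GP Hamiltonian flow}

\begin{proof}[Proof of Theorem \ref{thm:GP}]
The two components of $B=-i\W_{GP}$ are skew-adjoint, with $v_{B^{(1)}}(\phi)=i\Delta\phi$ and $v_{B^{(2)}}(\phi)=-i\kappa|\phi|^2\phi$. By Lemma \ref{lem:gmp}, $B\in\G_\infty$ and
\[
\nabla_s\sigma_B(\phi)=i\Delta\phi-2i\kappa|\phi|^2\phi.
\]
Thus $\Hc_{GP}\in\A(\G_\infty)$ and $X_{\Hc_{GP}}=L_B$.

Write \eqref{eq:GP} as $\partial_t\Gamma=K\Gamma$. The map $K$ is built from derivatives and restrictions of Schwartz kernels to subspaces, so it is linear and continuous. At $\Gamma=\iota(\phi)$, the interaction term in \eqref{eq:GP} is $2\kappa\sum_a(|\phi(x_a)|^2-|\phi(x_a')|^2)\gamma^{(k)}$. By \eqref{eq:diota} and \eqref{eq:inter},
\[
K\iota(\phi)=d\iota[\phi]\big(i\Delta\phi-2i\kappa|\phi|^2\phi\big)=L_B\,\iota(\phi).
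\]
Hence $K=L_B$ on all of $\G_\infty^*$, by Lemma \ref{lem:pol}(c).
\end{proof}

\end{document}
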